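\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\calN}{\mathcal N}
\newcommand{\calS}{\mathcal S}
\newcommand{\calT}{\mathcal T}
\newcommand{\calW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\artanh}{artanh}

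\begin{document}
\title{The semiclassical range of reduced Gaussian states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rousseva and Uribe showed that the reduction of a fixed Gaussian state on $\C^N$ is a squeezed state on projective space, governed by a Gaussian symbol as $k=1/\hbar\to\infty$. We determine, for every Gaussian and up to absolute constants, the value of $k$ at which this description sets in. Above that value we prove norm and inner product estimates and a complete expansion in $L^2$. The constants depend neither on the squeezing nor on the dimension.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Quantum reduction turns states on a K\"ahler manifold with a symmetry into states on the symplectic quotient \cite{GS}. Rousseva and Uribe \cite{RU} applied it to Gaussians on $\C^N$, obtained squeezed states on $\C\mathbb P^{N-1}$, and showed that their asymptotics are controlled by a symbol. Their estimates concern one fixed Gaussian in one fixed dimension. However, squeezing grows under hyperbolic dynamics, and one wants to know how much of it a given value of $k$ can carry. In this paper we answer that question, with matching upper and lower bounds for each individual Gaussian.

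Throughout, $C$ and $c$ are positive absolute constants that may change from line to line, $C_J$ depends only on $J$, and $a\asymp b$ means $ca\le b\le Ca$.

\subsection{Reduced Gaussian states and main results}
We keep the notation of \cite{RU}. Let $N\ge2$, let $\calD_N$ be the set of complex symmetric $N\times N$ matrices with $\norm A<1$, and put $Q_A(z)=zAz^T$. Fix a unit row vector $w\in\C^N$. The Gaussian state centered at $w$ and its reduction are
\[
\psi_{A,w}(z)=e^{kQ_A(z-w)/2+kz\bar w^T-k/2-k|z|^2/2},\qquad
\Psi_{A,w}(z)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-ikt}\psi_{A,w}(e^{it}z)\,dt .
\]
Inner products of reduced states are taken in $L^2(S^{2N-1})$. For $\eta\in\calH_w=(\C w)^\perp$ set
\[
\beta=\frac1{1+Q_A(w)},\qquad X(\eta)=\beta\,\eta Aw^T,\qquad Q_\mu(\eta)=Q_A(\eta)-\frac{X(\eta)^2}{\beta}.
\]
The matrix $\mu$ is called $\rho_w(A)$ in \cite{RU}. The rescaled state and the symbol are
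\begin{align*}
\sigma^{(k)}_A(\eta)&=\sqrt k\,\Psi_{A,w}\big(w+\eta/\sqrt k\big),\\
\sigma_A(\eta)&=\frac1{2\pi}\int_\R e^{Q_A(isw+\eta)/2-(s^2+|\eta|^2)/2}\,ds=\sqrt{\frac\beta{2\pi}}\;e^{Q_\mu(\eta)/2-|\eta|^2/2}.
\end{align*}
Both lie in $L^2(\calH_w)$, and in particular $\mu\in\calD_{N-1}$. Theorem 1.3 of \cite{RU} states that, for fixed $N$, $A$ and $B$, the state $\Psi_{A,w}$ concentrates on the orbit of $w$, that $\sigma_A^{(k)}\to\sigma_A$ pointwise, and that
\[
\inner{\Psi_{A,w}}{\Psi_{B,w}}=2\pi k^{-N}\inner{\sigma_A}{\sigma_B}+O(k^{-N-1}).
\]

To follow the dependence on $A$ we need some invariants. Let $\E$ denote expectation for the centered Gaussian probability measure on $\calH_w$ proportional to $|\sigma_A|^2$. Put
\[
n(A)=1+\operatorname{Tr}\big[A^*A(I-A^*A)^{-1}\big],\qquad \norm b_A^2=b\,(I-A^*A)^{-1}\bar b^T\quad(b\in\C^N),
\]
and
\[
n=n(A),\qquad m=n(\mu),\qquad v=\norm{\bar w+wA}_A^2,\qquad g^2=\E|X|^2,\qquad q=|\beta|+g^2 .
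\]

\begin{definition}
The \emph{onset scales} of $A$ at $w$ are
\[
K_0(A)=\frac{n^2}{v},\qquad K(A)=K_0(A)+q\,(q+m)^2 .
\]
\end{definition}

We measure the accuracy of the symbol by
\[
F_k(A)=\frac{\norm{\Psi_{A,w}}^2}{c_k\norm{\sigma_A}^2},\qquad
\err_k(A)=\frac{\norm{\sigma^{(k)}_A-\sigma_A}}{\norm{\sigma_A}},\qquad\text{where}\quad
c_k=\frac{(2\pi)^{3/2}k^{k-1/2}e^{-k}}{(k+N-1)!}.
\]
For fixed $N$ one has $c_k=2\pi k^{-N}(1+O(1/k))$.

\begin{theorem}\label{Main}
For all $N\ge 2$, all unit vectors $w$ and all $A,B\in\calD_N$ the following hold.
\begin{enumerate}
\item If $k\ge CK_0(A)$, then $|F_k(A)-1|\le CK_0(A)/k$.
\item There are functions $\sigma_{A,j}$, $j\ge0$, such that for $k\ge CK(A)$ and every $J\ge1$
\[
\Big\|\sigma_A^{(k)}-\sum_{j<J}k^{-j/2}\sigma_{A,j}\Big\|\le C_J\Big(\frac{K(A)}k\Big)^{J/2}\norm{\sigma_A}.
\]
Each $\sigma_{A,j}$ is a polynomial times $\sigma_A$, has parity $(-1)^j$, and has norm at most $C_jK(A)^{j/2}\norm{\sigma_A}$. The first two are
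\[
\sigma_{A,0}=\sigma_A,\qquad \sigma_{A,1}=X\Big(\frac{X^2}3-\beta-Q_\mu\Big)\sigma_A .
\]
\item If $k\ge C\big(K(A)+K(B)\big)$, then
\[
\big|c_k^{-1}\inner{\Psi_{A,w}}{\Psi_{B,w}}-\inner{\sigma_A}{\sigma_B}\big|\le C\,\frac{K(A)+K(B)}k\,\norm{\sigma_A}\,\norm{\sigma_B}.
\]
\end{enumerate}
\end{theorem}

Neither scale can be lowered by more than an absolute factor, for any $A$.

\begin{theorem}\label{Converse}
There is an absolute constant $\varepsilon_0>0$ such that, for all $N\ge2$, $w$, $A\in\calD_N$ and $k_0\ge1$:
\begin{enumerate}
\item If $|F_k(A)-1|\le\varepsilon_0$ for all $k\ge k_0$, then $k_0\ge cK_0(A)$.
\item If in addition $\err_k(A)\le\varepsilon_0$ for all $k\ge k_0$, then $k_0\ge cK(A)$.
\end{enumerate}
\end{theorem}

We also obtain the exact order of the worst error for a given amount of squeezing.

\begin{corollary}\label{Worst}
For all $N\ge2$, $k\ge1$ and $0<\delta\le1/2$,
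\[
\sup_{\norm A\le1-\delta}\min\{1,\err_k(A)\}\asymp\min\Big\{1,\frac N{\sqrt{k\delta^3}}\Big\}.
\]
Thus $\err_k\to0$ uniformly on $\{\norm A\le1-\delta\}$ if and only if $k\delta^3/N^2\to\infty$.
\end{corollary}

\begin{remark} We comment on the statements and on earlier work.
\begin{enumerate}
\item For fixed $A$ and $B$, Theorem \ref{Main} contains the symbol and inner product statements of \cite{RU}, since $L^2$ bounds in Bargmann space imply uniform bounds. The concentration statement needs no improvement, because the proof in \cite{RU} already gives $|\Psi_{A,w}(z)|\le\exp\big(-\frac k2(1-\norm A)\operatorname{dist}(z,S^1w)^2\big)$.

\item After translation by $w$, the quantum constraint reads $\sqrt k\,\xi+\calN=0$. Here $\xi$ is the linearized moment map and $\calN$ is the number operator. The symbol is obtained by dropping $\calN$. The variance of $\xi$ is $v$ and the mean of $\calN$ is $n-1$, so $k\gg K_0$ says that the linear term dominates.

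\item Scaling limits of this kind go back to \cite{BSZ}. Their equivariant versions, which correspond to unsqueezed states, are in \cite{MZ,P}, and near singular points of the moment map in \cite{G}. For fixed $A$, a complete expansion is what one expects from the calculus of isotropic states \cite{GUW,GUW2}. What is new here, to our knowledge, is the uniformity in $A$ and $N$, the two scales, and the converse.

\item Part (1) of Theorem \ref{Main} is a local limit theorem for the photon number of a pure Gaussian state. The generating function that we use is standard; see for instance \cite{AKG}. The oscillations of this distribution under strong squeezing were found by Schleich and Wheeler \cite{SW}. For one mode, squeezing of order $k^{1/3}$ is familiar as the amount that minimizes the photon number variance; see the discussion in \cite{KY}.

\item Theorem \ref{Converse}(1) has to involve more than one value of $k$. Fix an even $k$ and let $w=(1,0)$ and $A=\operatorname{diag}(a,0)$. Then $F_k$ extends continuously to $|a|\le1$. It equals $0$ at $a=-1$ and $\sqrt{8\pi k}\,2^{-k}\binom k{k/2}>1$ at $a=1$. Hence $F_k=1$ at points arbitrarily near the unit circle, where $K_0\to\infty$.
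\end{enumerate}
\end{remark}

\subsection{Squeezed spin states}
Take $N=2$, $w=(1,0)$ and $\kappa=1-\delta\ge1/2$. The following four matrices have the same norm, and the table gives the orders of their scales.
\[
\begin{array}{c|cccc}
A&\begin{pmatrix}\kappa&0\\0&0\end{pmatrix}&\begin{pmatrix}0&0\\0&\kappa\end{pmatrix}&\begin{pmatrix}-\kappa&0\\0&0\end{pmatrix}&\begin{pmatrix}0&\kappa\\\kappa&0\end{pmatrix}\\[10pt]\hline
K_0&\delta^{-1}&\delta^{-2}&\delta^{-3}&\delta^{-1}\\
K&\delta^{-1}&\delta^{-2}&\delta^{-3}&\delta^{-3}
\end{array}
\]
The second column gives the squeezed spin states of \cite{RU}. Their semiclassical regime therefore begins at $k\asymp(1-|\mu|)^{-2}$. In the last column, the symbol gives the right norm long before it gives the right shape.

\medskip
In \S2 we prove a local limit theorem, and with it part (1) of Theorem \ref{Main}. In \S3 we prove parts (2) and (3) and Corollary \ref{Worst}, by deforming $A$ without changing $\mu$. In \S4 we prove Theorem \ref{Converse}, by computing a Laplace transform in $k$ exactly.

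\section{First estimates}

\subsection{Gaussian states in Fock space}
Let $\calF$ be the space of entire functions with $\norm f^2=\pi^{-N}\int|f|^2e^{-|z|^2}<\infty$. Let $\calN=\sum z_j\partial_j$, and let $P_l$ be the projection onto homogeneous polynomials of degree $l$. The translations $T_yf(z)=e^{z\bar y^T-|y|^2/2}f(z-y)$ are unitary. Put $\phi_A=e^{Q_A/2}$, which lies in $\calF$ exactly when $\norm A<1$.

In suitable unitary coordinates (Takagi coordinates) $Q_A=\sum\kappa_jz_j^2$, with $1>\kappa_1\ge\kappa_2\ge\dots\ge0$. For $y\in\C^N$, let $y_j$ and $y_{N+j}$ be the real and imaginary parts of its $j$-th Takagi coordinate. Set
\[
n_j=\frac{\kappa_j^2}{1-\kappa_j^2},\qquad s_j=\frac{1+\kappa_j}{1-\kappa_j}=\frac1{s_{N+j}},\qquad S=s_1 .
\]
Then $n=1+\sum n_j$, and
\begin{equation}\label{basic}
\norm{\bar y\pm yA}_A^2=\sum_{i=1}^{2N}s_i^{\pm1}y_i^2,\qquad \frac1S\le v\le S\le\frac4{1-\kappa_1^2}\le4n .
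\end{equation}
We use the following Gaussian integral in one variable, valid for $|\zeta|\le1$:
\begin{equation}\label{mehler}
\inner{e^{\kappa\zeta^2z^2/2+bz}}{e^{\kappa z^2/2+b'z}}=(1-\kappa^2\zeta^2)^{-1/2}\exp\frac{2b\overline{b'}+\kappa b^2+\kappa\zeta^2\overline{b'}^2}{2(1-\kappa^2\zeta^2)} .
\end{equation}
It gives $\norm{\phi_A}^2=\prod(1-\kappa_j^2)^{-1/2}$ and $\norm{(zb^T)\phi_A}=\norm b_A\norm{\phi_A}$. Since $T_y\phi_A$ is a multiple of $e^{z(\bar y-yA)^T}\phi_A$, it also gives
\begin{equation}\label{gen}
G(\zeta):=\sum_l\frac{\norm{P_lT_y\phi_A}^2}{\norm{\phi_A}^2}\,\zeta^l
=\fa(\zeta)\exp\Big(-\sum_i\frac{2u\,y_i^2}{1+s_iu}\Big),\qquad u=\frac{1-\zeta}{1+\zeta},
\end{equation}
where $\fa(\zeta)=\prod_j\big((1-\kappa_j^2)/(1-\kappa_j^2\zeta^2)\big)^{1/2}$. The exponent and $\fa$ are holomorphic near the closed unit disk.

Taking $y=0$ shows that, in the state $\phi_A$, the operator $\calN$ has mean $n-1$ and variance $2\sum n_j(1+n_j)$. We apply this to $\mu$, for which the number operator multiplies $\phi_\mu$ by $Q_\mu$. The $L^p$ norms, $p<\infty$, of a polynomial in Gaussian variables are comparable, with constants depending only on $p$ and the degree \cite[Theorem 5.10]{J}. Therefore
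\begin{equation}\label{moments}
\E\,Q_\mu=m-1,\qquad \E|Q_\mu|^p\le C_p\,m^p .
\end{equation}

\subsection{The reduction operator}
Unless Takagi coordinates are specified, we take $w=(1,\vec 0)$ and write $z=(z_1,\eta)$. Let $\calN'$ be the number operator in $\eta$, and put
\[
\epsilon=k^{-1/2},\qquad T=T_{\sqrt k\,w},\qquad \xi=z_1+\partial_1 .
\]
Define
\begin{equation}\label{Rk}
R_kf(\eta)=\sqrt k\,e^{-k/2}(P_kTf)(\sqrt k,\eta)=\frac{\sqrt k}{2\pi}\int_{-\pi}^\pi e^{k(e^{it}-1-it)}f\big(\sqrt k(e^{it}-1),e^{it}\eta\big)\,dt
\end{equation}
and
\[
\calS_k(f,f')=\sqrt{k/2\pi}\,\inner{P_kTf}{P_kTf'}.
\]
We have $\psi_{A,w}(z)=e^{-k|z|^2/2}(T\phi_A)(\sqrt kz)$. From this and integration in polar coordinates,
\begin{equation}\label{dictionary}
\sigma_A^{(k)}=e^{-|\eta|^2/2}R_k\phi_A,\qquad \inner{\Psi_{A,w}}{\Psi_{B,w}}=c_k\,\pi^{N-1}\calS_k(\phi_A,\phi_B).
\end{equation}
The factor $\pi^{N-1}$ is also the ratio of the inner product of $L^2(\calH_w)$ to the Fock inner product in $\eta$.

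Two properties of $R_k$ are basic:
\begin{equation}\label{two}
R_k(\xi+\epsilon\calN)=0,\qquad \norm{R_kf}^2\le\calS_k(f,f).
\end{equation}
The first follows from $T^{-1}\calN T=k+\sqrt k\,\xi+\calN$. For the second, write $P_kTf=\sum_iz_1^i\,u_i(\eta)$, with $u_i$ homogeneous of degree $k-i$. Then $\norm{P_kTf}^2=\sum i!\norm{u_i}^2$ and $\norm{R_kf}^2=ke^{-k}\sum k^i\norm{u_i}^2$. It remains to note that $k^i/i!\le k^k/k!<e^k/\sqrt{2\pi k}$.

\subsection{A deformation that fixes the symbol}
Keep $X$ and $\mu$ fixed. For complex $\beta'$ with $\Re\beta'\ge\Re\beta$, set
\begin{equation}\label{fbeta}
f_{\beta'}=\phi_\mu\int_\R e^{-z_1^2/2+x(z_1+X)-\beta'x^2/2}\,dx=\sqrt{\frac{2\pi}{\beta'}}\;e^{-z_1^2/2+(z_1+X)^2/2\beta'}\,\phi_\mu .
\end{equation}
Then $f_\beta=\sqrt{2\pi/\beta}\,\phi_A$, so that $\err_k(A)=\norm{R_kf_\beta-\phi_\mu}/\norm{\phi_\mu}$. Let $h=\E X^2$, and note that $|h|\le g^2$.

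\begin{lemma}\label{Deform}
One has $f_{\beta'}\in\calF$ and $\partial_{\beta'}f_{\beta'}=-\frac12\xi^2f_{\beta'}$. Moreover,
\begin{gather}
\norm{f_\beta}^2=2\pi\sqrt v\,\norm{\phi_\mu}^2,\qquad \Re\beta=\frac12+\frac1{2v}+g^2+\Re h,\label{vformula}\\
n=m-\frac12+g^2+\frac1{4v}+\varrho\,v,\label{nformula}
\end{gather}
where $\varrho>0$ depends only on $X$, $\mu$ and $\Im\beta$. Finally $\frac12\le q\le2/(1-\norm A)$ and $q+m\le Cn$.
\end{lemma}

\begin{proof}
The Bargmann transform \cite{B}, with kernel $(2\pi)^{-1/4}e^{-x^2/4+xz_1-z_1^2/2}$, identifies $L^2(\R_x)$ unitarily with the Fock space in $z_1$. It takes $x$ to $\xi$ and $x/2-\partial_x$ to $z_1$. In this representation
\[
f_{\beta'}=(2\pi)^{1/4}e^{-(\beta'-1/2)x^2/2+xX}\phi_\mu ,
\]
which gives the first two assertions.

We have $\E e^{2x\Re X}=e^{x^2(g^2+\Re h)}$. So in the state $f_\beta$ the variable $x$ is a centered Gaussian, with density proportional to $\exp[-x^2(\Re\beta-\frac12-g^2-\Re h)]$. Its variance is $\norm{\xi\phi_A}^2/\norm{\phi_A}^2=v$. This proves \eqref{vformula}.

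Given $x$, the law of $\eta$ is the measure defining $\E$ translated by $x\mathbf e$, where $\mathbf e=2\E[\eta\,\Re X]$. Note that $X(\mathbf e)=h+g^2$. Hence $\calN'$ has mean $m-1+v|\mathbf e|^2$. Also $z_1f_\beta=(\beta x-X)f_\beta$, so
\begin{equation}\label{z1}
\norm{z_1f_\beta}^2/\norm{f_\beta}^2=g^2+v\,|\beta-h-g^2|^2 .
\end{equation}
Since $\calN+1=\calN'+\partial_1z_1$, the sum of these two quantities is $n$. Using \eqref{vformula} we obtain \eqref{nformula}, with $\varrho=\frac14+|\mathbf e|^2+(\Im(\beta-h))^2$.

The left side of \eqref{z1} is $\norm w_A^2\le1/(1-\norm A)$, and $\frac12\le|\beta|\le1/(1-\norm A)$. This bounds $q$. The last inequality follows from \eqref{basic} and \eqref{nformula}.
\end{proof}

By \eqref{dictionary} and \eqref{vformula},
\begin{equation}\label{Fk}
F_k(A)=\frac{\calS_k(f_\beta,f_\beta)}{\norm{\phi_\mu}^2}=\sqrt{2\pi kv}\;p_k,\qquad\text{where}\quad p_k=\frac{\norm{P_kT_{\sqrt k\,w}\phi_A}^2}{\norm{\phi_A}^2}.
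\end{equation}

\subsection{A local limit theorem}
Part (1) of Theorem \ref{Main} is the case $y=\sqrt k\,w$, $l=k$ of the next result.

\begin{proposition}\label{LLT}
For every $C_1$ there is a $C_0$ with the following property. Let $A\in\calD_N$, $y\in\C^N$, $E=|y|^2$ and $V=\sum s_iy_i^2$, and let $l$ be an integer. Suppose that $V\ge C_0n^2$ and $|l-E|\le C_1\sqrt V$. Then $p=\norm{P_lT_y\phi_A}^2/\norm{\phi_A}^2$ satisfies $p\le CV^{-1/2}$. If $l=E$, then $|\sqrt{2\pi V}\,p-1|\le Cn^2/V$.
\end{proposition}

\begin{proof}
We have $p=\frac1\pi\Re\int_0^\pi G(e^{it})e^{-ilt}\,dt$. Put $\tau=\tan(t/2)$, $\nu_j=4n_j(1+n_j)$ and $\vartheta(t)=\arg\fa(e^{it})$. By \eqref{gen} the integrand is $|\fa|\,e^{-D+i\Theta}$, where
\[
|\fa|=\prod_j(1+\nu_j\sin^2t)^{-1/4},\qquad D=\sum_i\frac{2s_iy_i^2\tau^2}{1+s_i^2\tau^2},\qquad \Theta=\sum_i\frac{2y_i^2\tau}{1+s_i^2\tau^2}+\vartheta-lt .
\]
The function $D$ is increasing. Let $\tilde D=\frac14\sum_{j\ge2}\log(1+\nu_j\sin^2t)$. Differentiating $\log\fa$, we find
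\[
|\vartheta'|\le n,\qquad|\vartheta''|\le\frac12\sum_j\frac{\nu_j}{1+\nu_j\sin^2t}\le\frac{C(1+\tilde D)}{\sin^2t}.
\]
Also $E/S\le V\le SE$, and $|\fa|\le C(S\sin t)^{-1/2}e^{-\tilde D}$ because $1+\nu_1\ge S^2/4$.

\medskip\noindent
\emph{1. The region $\tau\le1/S$.} Here $D\ge Vt^2/4$, so the contribution is $O(V^{-1/2})$. If $l=E$, then
\[
|\Theta|\le Cn(t+Vt^3),\qquad|D-Vt^2/2|\le Cn^2Vt^4,\qquad 0\le1-|\fa|\le n^2t^2 .
\]
So the real part of the integrand differs from $e^{-Vt^2/2}$ by at most $Cn^2(t^2+Vt^4+V^2t^6)e^{-Vt^2/4}$. The contribution to $p$ is then $(2\pi V)^{-1/2}(1+O(n^2/V))$.

It now suffices to prove
\begin{equation}\label{tail}
\Big|\int_{\tau\ge1/S}G(e^{it})e^{-ilt}\,dt\Big|\le CV^{-1/2}e^{-cV/S^2}.
\end{equation}

\noindent
\emph{2. Freezing the phase on dyadic blocks.} For $j\ge0$ let $\tau_j=2^j/S$, and let $I_j$ be the interval of $t$ on which $\tau_j\le\tau\le2\tau_j$. Its length $\ell_j$ is comparable to $\min(\tau_j,1/\tau_j)$, and to $\sin t$ on $I_j$. Let $D_j$ and $\tilde D_j$ be the values of $D$ and $\tilde D$ at $\tau_j$. They are comparable to the values throughout $I_j$, and $D_j\ge V/S^2$.

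We have $\Theta'=(1+\tau^2)Y+\vartheta'-l$, where
\[
Y=\sum_iy_i^2\,\Re(1-is_i\tau)^{-2},\qquad\Big|\frac{dY}{d\tau}\Big|\le\frac D{\tau^2}.
\]
Let $Y_j$ and $l_j$ be the values of $Y$ and $l-\vartheta'$ at $\tau_j$, and put $\Theta_j=2Y_j\tau-l_jt$. Then $|\Theta'-\Theta_j'|\le C(1+D_j+\tilde D_j)/\ell_j$ on $I_j$. The factors $|\fa|$ and $e^{-D}$ are monotone on each side of $\pi/2$. Hence the supremum and the total variation of $|\fa|e^{-D+i(\Theta-\Theta_j)}$ on $I_j$ are at most $C(S\ell_j)^{-1/2}e^{-cD_j}$. Integration by parts bounds the integral over $I_j$ by
\begin{equation}\label{block}
C(S\ell_j)^{-1/2}e^{-cD_j}M_j,\qquad M_j=\sup_{I\subset I_j}\Big|\int_Ie^{i\Theta_j}\,dt\Big| ,
\end{equation}
where the supremum is over subintervals.

For $C_0$ large,
\[
|l_j-E|\le C_1\sqrt V+n\le\frac V{8S}\le\frac E8 .
\]
The derivative $\Theta_j'=(1+\tau^2)Y_j-l_j$ is monotone, and $\Theta_j''=\tau(1+\tau^2)Y_j$. Van der Corput's lemma \cite[Chapter VIII, \S1.2]{S} bounds $M_j$ by $C/\min|\Theta_j'|$ and by $C/\min|\Theta_j''|^{1/2}$. Thus
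\begin{equation}\label{three}
M_j\le\ell_j,\qquad M_j\le\frac C{\min_{I_j}|\Theta_j'|},\qquad M_j\le C(E\tau_j)^{-1/2}.
\end{equation}
To check the last bound, suppose first that $(1+\tau_j^2)|Y_j|\ge E/8$. Then $|\Theta_j''|\ge E\tau_j/8$. Otherwise $|\Theta_j'|\ge E/4$, and we take the geometric mean of the first two bounds.

\medskip\noindent
\emph{3. Summing the blocks.} Put $\tau_*=\frac18(V/SE)^{1/2}\le\frac18$.

(a) Let $\tau_j\le\tau_*$. Comparing term by term gives $V\le D_j/(2\tau_j^2)+S(E-Y_j)$. So either $D_j\ge V\tau_j^2$ or $E-Y_j\ge V/2S$. In the first case \eqref{block} is at most $C\tau_je^{-cV\tau_j^2}$. In the second case, on $I_j$,
\[
\Theta_j'\le Y_j+4E\tau_*^2-l_j\le-\frac V{4S},
\]
so \eqref{block} is at most $C2^{-j/2}(S/V)e^{-cV/S^2}$. Since $S/V\le V^{-1/2}$, both bounds have sums of the size required in \eqref{tail}.

(b) Let $\tau_*<\tau_j\le1$. The last bound in \eqref{three} gives $C(SE)^{-1/2}\tau_j^{-1}e^{-cV/S^2}$. The sum is again as required, because $(SE)^{-1/2}/\tau_*=8V^{-1/2}$.

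(c) Let $\tau_j>1$, and put $\Lambda_j=E/\tau_j$. If $D_j\ge\Lambda_j$, or if $|\Theta_j'|\ge E/4$ throughout $I_j$, the first two bounds in \eqref{three} show that \eqref{block} is at most
\[
C(SE)^{-1/2}e^{-cV/S^2}\min\big(\Lambda_j^{1/2},\Lambda_j^{-1/2}\big).
\]
The minima have a bounded sum, and $SE\ge V$.

Every other block has $D_j<\Lambda_j$ and $E/10\le Y_j\tau_j^2\le2E$. If $j$ and $j'=j+d$, $d>0$, are two such indices, then
\[
\frac E{\tau_j^2}\Big(\frac1{10}-\frac2{4^d}\Big)\le Y_j-Y_{j'}\le\frac{D_{j'}}{\tau_j}\le\frac E{2^d\,\tau_j^2},
\]
which forces $d\le3$. So there are at most four of these blocks. By the last bound in \eqref{three}, each contributes at most $C(SE)^{-1/2}e^{-cV/S^2}$. This proves \eqref{tail}.
\end{proof}

\section{Symbols}

From now on $K=K(A)$ and $L=q+m$, so that $K=K_0+qL^2$.

\subsection{An a priori bound}

\begin{lemma}\label{Words}
Let $k\ge CK_0(A)$. If $\calW$ is a product, in any order, of $i$ factors $\xi$ and $j$ factors $\calN$, then
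\[
\norm{R_k\calW f_\beta}\le C_{i+j}\,v^{i/2}n^j\,\norm{\phi_\mu}.
\]
\end{lemma}

\begin{proof}
Put $Z_0=Q_A(z)/n$, $Z_1=z(\bar w+wA)^T/\sqrt v$ and $Z_2=z_1/\sqrt n$. Then $n^{-1}\calN\phi_A=Z_0\phi_A$ and $v^{-1/2}\xi\phi_A=Z_1\phi_A$. Each $Z_i$ is homogeneous, and
\[
\frac{\partial_1Z_0}{\sqrt v}=\frac{2Z_1}n-\frac{2Z_2}{\sqrt{nv}},\qquad\frac{\partial_1Z_1}{\sqrt v}=\frac1{\beta v},\qquad\frac{\partial_1Z_2}{\sqrt v}=\frac1{\sqrt{nv}} .
\]
These coefficients are bounded, since $nv\ge1/4$ and $|\beta|v\ge1/2$. By induction, $v^{-i/2}n^{-j}\calW\phi_A$ is $\phi_A$ times a polynomial in $Z$ whose degree and coefficients are bounded in terms of $i+j$. By Cauchy's inequalities, \eqref{two} and \eqref{vformula}, it is enough to prove that
\begin{equation}\label{polydisk}
\norm{P_kT(e^{\alpha\cdot Z}\phi_A)}^2\le C(kv)^{-1/2}\norm{\phi_A}^2
\end{equation}
for $\alpha\in\C^3$ with $|\alpha|\le c_0$, where $c_0$ is a small absolute constant.

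We have $e^{\alpha\cdot Z}\phi_A=e^{zb^T}\phi_{A'}$, with $A'=(1+2\alpha_0/n)A$ and $\norm b_A\le2c_0$. Denote the quantities attached to $A'$ by primes. Then
\[
|\kappa_j'^2-\kappa_j^2|\le5c_0\kappa_j^2/n\le5c_0(1-\kappa_j^2).
\]
Hence $n'\asymp n$, $\norm\cdot_{A'}\asymp\norm\cdot_A$ and $\norm{\phi_{A'}}\le C\norm{\phi_A}$. Also $\norm{w(A'-A)}_A\le2c_0/\sqrt n\le4c_0\sqrt v$, so $v'\asymp v$. Finally $\norm{e^{zb^T}\phi_{A'}}\le e^{\norm b_{A'}^2}\norm{\phi_{A'}}\le C\norm{\phi_A}$.

The function $T(e^{zb^T}\phi_{A'})$ is a multiple of $T_y\phi_{A'}$, where $y=\sqrt k\,w+d$ and $\bar d-dA'=b$. By \eqref{basic}, $\sum d_i^2/s_i'\le1$ in Takagi coordinates for $A'$. Therefore
\[
\sum s_i'd_i^2\le Cn^2,\qquad|d|^2\le Cn,\qquad\Big|\sum w_id_i\Big|\le\sqrt{v'} .
\]
If $kv/n^2$ is large enough, it follows that $V=\sum s_i'y_i^2\asymp kv$ and $\big||y|^2-k\big|\le C_1\sqrt V$, with $C_1$ absolute. Proposition \ref{LLT} now gives \eqref{polydisk}.
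\end{proof}

\subsection{Proof of part (2) of Theorem \ref{Main}}
Let $r_1=C_2q$, where the absolute constant $C_2\ge50$ is fixed below. Let $\Omega$ be the closed disk with center $\beta+r_1$ and radius $r_1/4$. We first expand $R_kf_{\beta'}$ for $\beta'\in\Omega$, where absolute values can be taken inside the integral \eqref{Rk}. We then return to $\beta$ by Taylor's formula.

\medskip\noindent
\emph{1. The expansion on $\Omega$.} Put $t=\epsilon s$ in \eqref{Rk}. This gives
\[
R_kf_{\beta'}=\int_{|\epsilon s|\le\pi}H(\epsilon,s)\,ds,\qquad H=(2\pi\beta')^{-1/2}\,e^{i\epsilon s\calN'}\big[e^{\Phi}\phi_\mu\big],
\]
where
\[
\Phi=\frac{\chi(\epsilon s)}{\epsilon^2}+\frac{(y+X)^2}{2\beta'},\qquad y=\frac{e^{i\epsilon s}-1}\epsilon,\qquad\chi(t)=e^{it}-1-\frac{(e^{it}-1)^2}2-it=\frac{it^3}3+O(t^4).
\]
We regard $H$ as a smooth function of a real variable $\epsilon$, including $\epsilon=0$. One computes
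\[
\Re\Big(\frac{\chi(t)}{\epsilon^2}+\frac{y^2}{2\beta'}\Big)=-\frac{1-\cos t}{\epsilon^2}\Big[1-\cos t+\Re\frac{e^{it}}{\beta'}\Big].
\]
On $\Omega$ we have $|\beta'-r_1|\le r_1/3$, and $r_1\ge25$. So the bracket is at least $c/r_1$: its last term ensures this for $|t|\le1/2$, and $1-\cos t$ does so for $1/2\le|t|\le\pi$. Since $|y|\le|s|$, we obtain
\[
\Re\Phi\le-\frac{cs^2}{r_1}+\frac{C_3|X|^2}{r_1}\qquad(|\epsilon s|\le\pi),
\]
with $c$ and $C_3$ independent of $C_2$. As $\E|X|^2\le q$, we can fix $C_2$ so that $\E e^{4C_3|X|^2/r_1}\le2$.

The derivative $\partial_\epsilon^jH$ is obtained from $H$ by inserting a factor $\mathcal P_j$ inside the square brackets. Here $\mathcal P_0=1$, and
\[
\mathcal P_{j+1}=(\partial_\epsilon+is\calN'+\Gamma)\mathcal P_j,\qquad\Gamma=\partial_\epsilon\Phi+is\Big(\frac{X(y+X)}{\beta'}+Q_\mu\Big).
\]
The functions $\chi(t)/t^2$ and $(e^{it}-1)/t$ are smooth on $[-\pi,\pi]$. Therefore
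\[
\big|(\partial_\epsilon+is\calN')^a\Gamma\big|\le C_a|s|^{a+1}\Big(s^2+\frac{(|s|+|X|)^2}{q}+|Q_\mu|\Big).
\]
Now $\mathcal P_j$ is a sum of products of such terms with $\sum(a+1)=j$. Hence
\[
|\mathcal P_j|\le C_j(qL^2)^{j/2}\Big(1+\frac{|s|+|X|}{\sqrt q}+\frac{|Q_\mu|}m\Big)^{3j}.
\]
The operator $e^{i\epsilon s\calN'}$ is unitary, so the Cauchy--Schwarz inequality and \eqref{moments} give
\[
\norm{\partial_\epsilon^jH(\epsilon,s)}\le C_j(qL^2)^{j/2}\,q^{-1/2}e^{-cs^2/q}\,\norm{\phi_\mu}\qquad(|\epsilon s|\le\pi).
\]

Define $a_j(\beta')=\frac1{j!}\int_\R\partial_\epsilon^jH(0,s)\,ds$. Its norm is at most $C_jK^{j/2}\norm{\phi_\mu}$. Apply Taylor's formula in $\epsilon$ on $[0,k^{-1/2}]$. For $k\ge K$ and $\beta'\in\Omega$ we get
\begin{equation}\label{onOmega}
\Big\|R_kf_{\beta'}-\sum_{j<J}k^{-j/2}a_j(\beta')\Big\|\le C_J(K/k)^{J/2}\norm{\phi_\mu}.
\end{equation}
Here the range $|s|>\pi\sqrt k$ in the integrals $a_j$ costs a factor $e^{-ck/q}\le C_J(K/k)^{J/2}$.

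Each $a_j$ is $\phi_\mu$ times a polynomial in $X$ and $Q_\mu$, with coefficients holomorphic in $\beta'$. It has parity $(-1)^j$, because $H$ is invariant under $(\epsilon,s,\eta)\mapsto(-\epsilon,-s,-\eta)$. To compute the first two, set $\epsilon=0$. Then $y=is$ and
\[
\Gamma=-\frac{y^3}3+\frac{(y+X)y^2}{2\beta'}+\frac{Xy(y+X)}{\beta'}+yQ_\mu .
\]
The weight $(2\pi\beta')^{-1/2}e^{(y+X)^2/2\beta'}ds$ has total mass one, and the moments of $y,y^2,y^3$ are $-X$, $X^2-\beta'$ and $3\beta'X-X^3$. Thus
\begin{equation}\label{a1}
a_0=\phi_\mu,\qquad a_1=X\big(X^2/3-\beta'-Q_\mu\big)\phi_\mu .
\end{equation}

\noindent
\emph{2. The return to $\beta$.} Given a holomorphic function on $\Omega$, take its Taylor polynomial of degree $2J-1$ at $\beta+r_1$ and evaluate it at $\beta$. Call this linear operation $\calT_J$. By Cauchy's inequalities, $\norm{\calT_Ja}\le C_J\sup_\Omega\norm a$. By Lemma \ref{Deform},
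\begin{equation}\label{taylor}
f_\beta-\calT_Jf=\frac{4^{-J}}{(2J-1)!}\int_0^{r_1}r^{2J-1}\,\xi^{4J}f_{\beta+r}\,dr .
\end{equation}

Let $v_r$ and $n_r$ be the invariants of the Gaussian $f_{\beta+r}$, for $0\le r\le r_1$. It has the same $X$, $\mu$ and $\varrho$ as $f_\beta$. So Lemma \ref{Deform} gives $1/v_r=1/v+2r\le Cq$ and $n_r\le C(L+\varrho v_r)$. Also $\varrho v\le n$, so that $\varrho^2v\le K_0$. Hence
\begin{equation}\label{path}
\frac{n_r^2}{v_r}\le C\Big(\frac{L^2}{v_r}+\varrho^2v_r\Big)\le CK .
\end{equation}
For $k\ge CK$, Lemma \ref{Words} therefore applies to every $f_{\beta+r}$.

Since $[\xi,[\xi,\calN]]$ is a scalar,
\[
\calN\xi^3=3\xi\calN\xi^2-3\xi^2\calN\xi+\xi^3\calN .
\]
For $a\ge3$, the constraint \eqref{two} gives $R_k\xi^a=-\epsilon R_k\calN\xi^{a-1}$. The identity above rewrites $\calN\xi^{a-1}$ as a combination of products that begin with $\xi^{a-3}$. Doing this $J$ times, we write $R_k\xi^{4J}$ as $\epsilon^J$ times a fixed linear combination of operators $R_k\calW$. Each $\calW$ has $3J$ factors $\xi$ and $J$ factors $\calN$. By Lemma \ref{Words},
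\[
\norm{R_k\xi^{4J}f_{\beta+r}}\le C_J\,v_r^{2J}\Big(\frac{n_r^2}{kv_r}\Big)^{J/2}\norm{\phi_\mu}.
\]
Insert this in \eqref{taylor}, use $rv_r\le1$ and \eqref{path}, and substitute $x=1/v_r$. We find
\[
\frac{\norm{R_k(f_\beta-\calT_Jf)}}{\norm{\phi_\mu}}\le\frac{C_J}{k^{J/2}}\int_{1/v}^{Cq}\Big(L^2x+\frac{\varrho^2}x\Big)^{J/2}\frac{dx}x\le C_J\Big(\frac{qL^2+\varrho^2v}k\Big)^{J/2}\le C_J\Big(\frac Kk\Big)^{J/2}.
\]

Applying $\calT_J$ to \eqref{onOmega}, we conclude that
\[
\Big\|R_kf_\beta-\sum_{j<J}k^{-j/2}\calT_Ja_j\Big\|\le C_J(K/k)^{J/2}\norm{\phi_\mu}.
\]
Asymptotic expansions are unique, so $\calT_Ja_j$ does not depend on $J>j$. We set
\[
\sigma_{A,j}=\sqrt{\beta/2\pi}\;e^{-|\eta|^2/2}\,\calT_{j+1}a_j .
\]
These functions have the stated form, parity and size. The formulas for $j=0,1$ follow from \eqref{a1}, since $\calT_J$ reproduces affine functions of $\beta'$. \qed

\subsection{Inner product estimates}
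We prove part (3) of Theorem \ref{Main}. Use part (2) with $J=2$. The first corrections are odd and the symbols are even, so
\begin{equation}\label{rescaled}
\big|\inner{\sigma_A^{(k)}}{\sigma_B^{(k)}}-\inner{\sigma_A}{\sigma_B}\big|\le C\,\frac{K(A)+K(B)}k\,\norm{\sigma_A}\norm{\sigma_B}.
\end{equation}
By \eqref{two}, the Hermitian form
\[
\mathcal Q(f,f')=\pi^{N-1}\big(\calS_k(f,f')-\inner{R_kf}{R_kf'}\big)
\]
is nonnegative. By \eqref{dictionary},
\[
\mathcal Q(\phi_A,\phi_B)=c_k^{-1}\inner{\Psi_{A,w}}{\Psi_{B,w}}-\inner{\sigma_A^{(k)}}{\sigma_B^{(k)}}.
\]
Part (1), together with \eqref{rescaled} for $B=A$, gives $\mathcal Q(\phi_A,\phi_A)\le CK(A)\norm{\sigma_A}^2/k$, and likewise for $B$. The Cauchy--Schwarz inequality for $\mathcal Q$ and \eqref{rescaled} complete the proof. \qed

\subsection{The size of the first correction}

\begin{lemma}\label{First}
One has $\norm{\sigma_{A,1}}\ge c\,gL\,\norm{\sigma_A}$. Consequently, for each $c_1>0$ there are $C',c'>0$ such that
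\[
\err_k(A)\ge c'\sqrt{K/k}\qquad\text{whenever}\quad g^2L^2\ge c_1K\ \text{ and }\ k\ge C'K .
\]
\end{lemma}

\begin{proof}
We may assume $g>0$. Let $U=\beta+Q_\mu-X^2/3$. By \eqref{moments} and \eqref{vformula},
\[
\Re\,\E U=\Re\beta+m-1-\frac{\Re h}3\ge\frac{g^2}3+m-\frac12 .
\]
It follows that $|\beta|\le|\E U|+m-1+g^2/3\le2|\E U|$, and hence that $|\E U|\ge cL$. Also $\E|U|^2\le CL^2$. By the Paley--Zygmund inequality, $|U|\ge cL$ with probability at least $c$.

One of the Gaussian variables $\Re X$, $\Im X$ has variance at least $g^2/2$. So $|X|\le\varepsilon g$ has probability at most $C\varepsilon$. Taking $\varepsilon$ small, we get $\E|XU|^2\ge cg^2L^2$, which is the first assertion. Part (2) of Theorem \ref{Main} with $J=2$ then gives $\err_k(A)\ge cgL/\sqrt k-CK/k$, and the second assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Worst}]
Let $\norm A\le1-\delta$. By \eqref{basic} and Lemma \ref{Deform}, $K\le Cn^2/\delta\le CN^2/\delta^3$. So the upper bound follows from Theorem \ref{Main}(2) with $J=1$.

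For the lower bound take
\[
A=\begin{pmatrix}0&\kappa\\\kappa&0\end{pmatrix}\oplus\kappa'I_{N-2},\qquad\tfrac12\le\kappa\le1-\delta,\quad0\le\kappa'\le1-\delta .
\]
Here $\beta=1$, $\mu=(-\kappa^2)\oplus\kappa'I_{N-2}$, $g^2=\kappa^2/(1-\kappa^4)$ and $v=(1+\kappa^2)/(1-\kappa^2)$. Thus $q\asymp g^2\asymp v$ and $n\asymp m\asymp L$, so $K\asymp g^2L^2$ on the whole family. On this family $K$ varies continuously from a value $K_-\asymp1$ to a value $K_+\asymp N^2/\delta^3$.

If $k\ge C'K_-$, choose a member with $K=\min(K_+,k/C')$ and apply Lemma \ref{First}. The remaining values of $k$ are bounded by an absolute constant. For them take $A=0$, for which $\err_k=1-\sqrt{2\pi k}\,k^ke^{-k}/k!\ge c$.
\end{proof}

\section{Necessity of the onset scales}

\subsection{Summation over $k$}
Our tool is the following classical form of Lagrange inversion.

\begin{lemma}\label{Lagrange}
Let $\fb$ and $\gamma$ be holomorphic near the closed unit disk, with $\Re\gamma\le0$ on the unit circle. Let $b_k$ be the coefficient of $\zeta^k$ in $\fb\,e^{k\gamma}$. If $\theta>0$, $|\zeta|<1$ and $\zeta=e^{\gamma(\zeta)-\theta}$, then
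\[
\sum_{k\ge0}e^{-k\theta}b_k=\frac{\fb(\zeta)}{1-\zeta\gamma'(\zeta)} .
\]
\end{lemma}

\begin{proof}
Summing Cauchy's formula over $k$ gives $\frac1{2\pi i}\oint\fb(z)\,(z-e^{\gamma(z)-\theta})^{-1}dz$, over the unit circle. By Rouch\'e's theorem the denominator has exactly one zero in the disk. The right side is the residue there.
\end{proof}

We also use the elementary bound $\sqrt{\pi/\theta}-2\le\sum_{k\ge1}k^{-1/2}e^{-k\theta}\le\sqrt{\pi/\theta}$. It implies that, if $|\sqrt k\,b_k-1|\le\varepsilon_0$ for all $k\ge k_0$ and $\sum_{0\le k<k_0}|b_k|\le C\sqrt{k_0}$, then
\begin{equation}\label{abel}
\Big|\sqrt{\theta/\pi}\,\sum_{k\ge0}e^{-k\theta}b_k-1\Big|\le\varepsilon_0+C\sqrt{k_0\theta}\qquad\text{for all }\theta>0 .
\end{equation}

\subsection{Proof of part (1) of Theorem \ref{Converse}}
We use Takagi coordinates. By \eqref{gen}, Lemma \ref{Lagrange} applies to the numbers $p_k$ of \eqref{Fk}, with $\fb=\fa$. For $0<u<1$ take $\zeta=(1-u)/(1+u)$. The corresponding value of $\theta$ is
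\[
\theta(u)=2\artanh u-\sum_i\frac{2u\,w_i^2}{1+s_iu} .
\]
This is a convex increasing function with $\theta(0)=0$. Put $W=\sqrt{\theta/2v}$ and $\pi_i=s_iw_i^2/v$, so that $\sum\pi_i=1$. Then
\begin{equation}\label{W}
\frac{W(u)^2}{u^2}=\sum_i\frac{\pi_i}{1+s_iu}+\frac{\artanh u-u}{vu^2},
\end{equation}
and the lemma gives the exact formula
\begin{equation}\label{M}
\mathcal M(u):=\sqrt{2v\theta}\,\sum_{k\ge0}e^{-k\theta}p_k=\frac{\fa}{(1-u^2)W'(u)},\qquad\fa=\prod_j\Big(1+\frac{4n_ju}{(1+u)^2}\Big)^{-1/2}.
\end{equation}

By convexity and \eqref{W}, $W'\ge W/2u\ge\frac12(1+Su)^{-1/2}$. The first factor of $\fa$ equals $(1+u)(1+Su)^{-1/2}(1+u/S)^{-1/2}$. With $\tilde n=\sum_{j\ge2}n_j$, it follows that
\begin{equation}\label{Mbound}
\mathcal M(u)\le4(1+\tilde nu)^{-1/2}\qquad(0<u\le1/2).
\end{equation}
Since $\theta(1/2)\ge\log3-1>1/11$, we may choose $u\le1/2$ with $\theta(u)=1/(11k_0)$. This yields, for every $A$ and $k_0$,
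\begin{equation}\label{initial}
\sum_{0\le k<k_0}\sqrt{2\pi v}\;p_k\le C\sqrt{k_0}.
\end{equation}
So the hypothesis of the theorem and \eqref{abel}, with $b_k=\sqrt{2\pi v}\,p_k$, give
\begin{equation}\label{Mclose}
|\mathcal M(u)-1|\le\varepsilon_0+C\sqrt{k_0\,\theta(u)} .
\end{equation}

\noindent
\emph{Claim.} There are absolute constants $U\ge1$, $n_0\ge2U$ and $\varepsilon_1>0$ such that, whenever $n\ge n_0$, one has $|\mathcal M(u)-1|\ge\varepsilon_1$ for some $0<u\le U/n$.

\smallskip
Suppose not. Then there is a sequence of data $(N,A,w,U)$ with $U\to\infty$, $U/n\to0$ and $\sup_{u\le U/n}|\mathcal M(u)-1|\to0$. By \eqref{Mbound} at $u=U/n$, we have $\tilde n/n\to0$. Hence $S/n\to4$, and $\max_{i\ne1}s_i=o(S)$.

Put $u=x/S$. Uniformly for bounded $x$ we then have $\fa\to(1+x)^{-1/2}$, and so $W'\to(1+x)^{-1/2}$ by \eqref{M}. Integration gives $W/u\to2/(1+\sqrt{1+x})$. Comparing with \eqref{W}, and using $vS\ge1$, we obtain
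\[
\frac4{(1+\sqrt{1+x})^2}-\frac1{1+x}=(1-\pi_1)\frac x{1+x}+\frac x{3vS}+o(1).
\]
Apart from the error term, the right side is increasing in $x$. But the left side equals $7/36$ at $x=3$ and $16/225<7/36$ at $x=24$. This contradiction proves the claim.

\smallskip
For the $u$ given by the claim, $\theta(u)\le2vu^2+Cu^3\le Cv/n^2$, because $1/v\le4n$. If $\varepsilon_0\le\varepsilon_1/2$, then \eqref{Mclose} gives $k_0\ge cn^2/v$. If instead $n<n_0$, then $K_0\le4n_0^3$ and there is nothing to prove. \qed

\subsection{Proof of part (2) of Theorem \ref{Converse}}
By part (1) we may assume that $qL^2\ge K/2$. We may also assume that $L$ exceeds a large absolute constant, since otherwise $K$ is bounded. Let $c_1$ be a small absolute constant, fixed below.

Suppose first that $g^2\ge c_1q$. Then Lemma \ref{First} gives $\err_k(A)\ge c$ at $k=\lceil C'K\rceil$. For $\varepsilon_0$ small this forces $k_0>C'K$.

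Suppose now that $g^2<c_1q$. We test $R_kf_\beta$ against the symbol, and put
\[
b_k=\frac{\inner{R_kf_\beta}{\phi_\mu}}{\sqrt k\,\norm{\phi_\mu}^2}\qquad(k\ge1).
\]
By hypothesis $|\sqrt k\,b_k-1|\le\varepsilon_0$ for $k\ge k_0$. For all $k\ge1$, \eqref{two} and \eqref{Fk} give $\sqrt k\,|b_k|\le\sqrt{F_k}\le1+F_k$. So $\sum_{1\le k<k_0}|b_k|\le C\sqrt{k_0}$ by \eqref{initial}.

In the rest of the proof, $\kappa_j$ and $\fa$ refer to $\mu$, and $X=\sum X_j\eta_j$ in Takagi coordinates for $\mu$. Thus $g^2=\sum|X_j|^2/(1-\kappa_j^2)$. By \eqref{mehler}, for $|\zeta|\le1$ and $x\in\R$,
\[
\inner{\zeta^{\calN'}(e^{xX}\phi_\mu)}{\phi_\mu}=\fa(\zeta)\,e^{x^2h(\zeta)/2}\norm{\phi_\mu}^2,\qquad h(\zeta)=\sum_j\frac{\kappa_jX_j^2\zeta^2}{1-\kappa_j^2\zeta^2}.
\]
The left side has modulus at most $e^{x^2(g^2+\Re h)/2}\norm{\phi_\mu}^2$. Letting $x\to\infty$, we get $\Re h(\zeta)\le g^2+\Re h$. By \eqref{vformula}, the function $\tilde\beta(\zeta)=\beta-h(\zeta)$ therefore has real part greater than $1/2$ on the closed disk. Equivalently, $|1/\tilde\beta-1|<1$.

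Insert the integral \eqref{fbeta} in \eqref{Rk} and integrate in $x$. We find that $b_k$ is the coefficient of $\zeta^k$ in $\fb\,e^{k\gamma}$, where
\[
\fb=\fa\,\sqrt{2\pi/\tilde\beta},\qquad\gamma=\zeta-1+\frac{(\zeta-1)^2}2\Big(\frac1{\tilde\beta}-1\Big).
\]
On the unit circle $\Re(\zeta-1)=-|\zeta-1|^2/2$, so $\Re\gamma\le0$ there. Also $b_0:=\fb(0)$ is bounded. Hence both Lemma \ref{Lagrange} and \eqref{abel} apply.

Write $\zeta=e^{-\lambda}$ and $\theta(\lambda)=\lambda+\gamma(e^{-\lambda})$, so that $1-\zeta\gamma'(\zeta)=\theta'(\lambda)$. On a disk $|\lambda|\le c/L$ we have $|1-\kappa_j^2\zeta^2|\ge(1-\kappa_j^2)/2$. On this disk, therefore, $\log\fa$ is bounded and $|h(\zeta)|\le4g^2$, whence $\tilde\beta=\beta(1+O(c_1))$. Moreover
\[
\theta(\lambda)=\frac{(\zeta-1)^2}{2\tilde\beta(\zeta)}+\frac{\lambda^3}3+O(\lambda^4).
\]
Cauchy's inequalities give, with implied constants independent of $c_1$,
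\begin{align*}
\theta&=\frac{\lambda^2}{2\tilde\beta(1)}\big(1+\theta_1\lambda+O(L^2\lambda^2)\big),&\theta_1&=\tfrac23\beta-1+O(c_1L),\\
\fb&=\sqrt{2\pi/\tilde\beta(1)}\,\big(1+\fb_1\lambda+O(L^2\lambda^2)\big),&\fb_1&=1-m+O(c_1L).
\end{align*}
Consequently
\begin{equation}\label{final}
\sqrt{\theta/\pi}\;\frac{\fb}{\theta'}=1-\Big(\frac23\beta+m-2+O(c_1L)\Big)\lambda+O(L^2\lambda^2),
\end{equation}
for the branch $\sqrt\theta\sim\lambda/(2\tilde\beta(1))^{1/2}$. Since $\Re\beta>0$, the terms $\frac23\beta$ and $m$ cannot cancel. We fix $c_1$ so small that, for $L$ large, the coefficient of $\lambda$ has modulus at least $L/4$.

Let $c_2$ be a small absolute constant. By Rouch\'e's theorem, the equation $\sqrt{\theta(\lambda)}=c_2/(\sqrt q\,L)$ has a solution
\[
\lambda=\frac{c_2\,(2\tilde\beta(1))^{1/2}}{\sqrt q\,L}\,\big(1+O(c_2)\big).
\]
It satisfies $|\lambda|\asymp c_2/L$. It also satisfies $\Re\lambda>0$, because $|\arg\tilde\beta(1)^{1/2}|<\pi/4$. So $|\zeta|<1$. Lemma \ref{Lagrange}, \eqref{abel} and \eqref{final} now give
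\[
c\,c_2-Cc_2^2\le\varepsilon_0+Cc_2\sqrt{\frac{k_0}{qL^2}} .
\]
Fixing first $c_2$ and then $\varepsilon_0$ small, we conclude that $k_0\ge cqL^2\ge cK/2$. \qed

\section{Final comments}

Theorems \ref{Main} and \ref{Converse} locate the start of the semiclassical regime for every reduced Gaussian on projective space. They do not describe the state when $k$ is comparable to $K(A)$ or smaller. The cubic term in $\chi$ suggests that Airy profiles appear there, but we have not proved this.

The deformation argument of \S3 uses little besides the constraint \eqref{two} and the a priori bound, so it may extend to other quotients. The local limit theorem and the converse, on the other hand, rely on exact generating functions for the circle action on $\C^N$.

\begin{thebibliography}{GUW2}
\bibitem[AKG]{AKG} A. Avagyan, E. Knill and S. Glancy, \emph{Multi-mode Gaussian state analysis with total photon counting}, arXiv:2209.14453.
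\bibitem[B]{B} V. Bargmann, \emph{On a Hilbert space of analytic functions and an associated integral transform}, Comm. Pure Appl. Math. 14 (1961), 187--214.
\bibitem[BSZ]{BSZ} P. Bleher, B. Shiffman and S. Zelditch, \emph{Universality and scaling of correlations between zeros on complex manifolds}, Invent. Math. 142 (2000), 351--395.
\bibitem[G]{G} A. Galasso, \emph{Scaling limits for equivariant Szeg\H o kernels near a singular point of the moment map and applications to K\"ahler reduction}, arXiv:2611.30311.
\bibitem[GS]{GS} V. Guillemin and S. Sternberg, \emph{Geometric quantization and multiplicities of group representations}, Invent. Math. 67 (1982), 515--538.
\bibitem[GUW]{GUW} V. Guillemin, A. Uribe and Z. Wang, \emph{Semiclassical states associated to isotropic submanifolds of phase space}, Lett. Math. Phys. 106 (2016), 1695--1728.
\bibitem[GUW2]{GUW2} V. Guillemin, A. Uribe and Z. Wang, \emph{Integral representations of isotropic semi-classical functions and applications}, arXiv:2105.13571.
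\bibitem[J]{J} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.
\bibitem[KY]{KY} M. Kitagawa and Y. Yamamoto, \emph{Number-phase minimum-uncertainty state with reduced number uncertainty in a Kerr nonlinear interferometer}, Phys. Rev. A 34 (1986), 3974--3988.
\bibitem[MZ]{MZ} X. Ma and W. Zhang, \emph{Bergman kernels and symplectic reduction}, Ast\'erisque 318 (2008).
\bibitem[P]{P} R. Paoletti, \emph{Scaling limits for equivariant Szeg\H o kernels}, arXiv:math/0612547.
\bibitem[RU]{RU} J. Rousseva and A. Uribe, \emph{Reduction and coherent states}, arXiv:2008.04406.
\bibitem[SW]{SW} W. Schleich and J. A. Wheeler, \emph{Oscillations in photon distribution of squeezed states and interference in phase space}, Nature 326 (1987), 574--577.
\bibitem[S]{S} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.
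\end{thebibliography}
\end{document}
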